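\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}\def\EE{{\mathbb E}}\def\HH{{\mathbb H}}
\def\PP{{\mathbb P}}\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}}\def\cD{{\mathcal D}}\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}\def\cO{{\mathcal O}}\def\cT{{\mathcal T}}
\def\bw{{\mathbf w}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Boom}{Boom}\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Boomerangs on K3 surfaces]{Boomerangs on K3 surfaces and complements of\\ anticanonical divisors in Fano threefolds}
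\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A boomerang is a filtration of the zero object whose factors are semistable and have ascending phases. Bousseau, Bridgeland, and Giovenzana identified certain moduli spaces of boomerangs on an elliptic curve with complements of that curve in del Pezzo surfaces, and proposed that there should be an analogue for K3 surfaces and Fano threefolds. This paper settles the case of Picard rank one. Let $Y$ be a Fano threefold with $b_2=1$ and $b_3=0$, and let $X\subseteq Y$ be any smooth anticanonical surface. We show that every full exceptional collection on $Y$ determines a hyperbolic quadrilateral of stability conditions on $X$ for which $Y-X$ is a moduli space of boomerangs whose factors are sums of spherical objects. When $b_3\ne 0$, no such description exists for a very general deformation of $Y$ containing $X$.
\end{abstract}

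\maketitle
\tableofcontents

\section{Introduction}

Boomerangs, defined by Bousseau, Bridgeland, and Giovenzana in \cite{BBG}, are filtrations of the zero object in a triangulated category equipped with a stability condition. The complement of an anticanonical K3 surface in a Fano threefold is an affine variety with trivial canonical bundle. This paper constructs such complements from boomerangs in the derived category of the K3 surface.

\subsection{The contents of this paper}
We work over $\CC$, and Fano threefolds are smooth. Unless we say otherwise, $Y$ is a Fano threefold with $b_2=1$ and $b_3=0$. It is therefore $\PP^3$, the quadric $Q$, the quintic del Pezzo threefold $V_5$, or a prime Fano threefold $V_{22}$ of genus $12$. We write $H$ for the ample generator of $\Pic(Y)$, and $X$ for a smooth member of $|-K_Y|$. In the four cases $-K_Y$ is $4H$, $3H$, $2H$, $H$, and on the K3 surface $X$ we have $H^2=2m$ with $m=2,3,5,11$.

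Let $\EE=(E_0,E_1,E_2,E_3)$ be a full exceptional collection of vector bundles on $Y$. Up to shifts, every full exceptional collection has this form \cite{NVdB}. Write $c_1(E_j)=\mu_j\rank(E_j)H$, and define four points of the upper half-plane $\HH$ by
$$
p_j\;:=\;\mu_j+\frac{\sqrt{-1}}{\rank(E_j)\sqrt m}\,.
$$
Let $v_j$ be the Mukai vector of $E_j|_X$. There are positive integers $r_j$ such that the class of a point in $K_0(Y)$ is $\sum(-1)^{3-j}r_j[E_j]$ (see \S\ref{ssec.dual}). We set
$$
\bw\;:=\;(r_3v_3,\;-r_2v_2,\;r_1v_1,\;-r_0v_0).
$$
For $z$ in a dense open subset $\HH_0\subseteq\HH$, Bridgeland constructed a stability condition $\sigma_z$ on $X$ with central charge $\langle e^{zH},-\rangle$ (see \S\ref{ssec.sigma}).

Here is the main result. The stack $\Boom$ is defined in \S\ref{ssec.defn}, and $\Coh^n(U)$ is the stack of coherent sheaves of length $n$ on $U$.

\begin{theorem}\label{thm.main}
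The following hold for all $Y$, $X$, and $\EE$ as above.
\begin{enumerate}
\item The points $p_0,p_1,p_2,p_3$ are the vertices of a convex hyperbolic quadrilateral whose interior, $P$, is contained in $\HH_0$.
\item Each $E_j|_X$ is $\mu$-stable with respect to $H$, and is $\sigma_z$-stable for all $z\in P$.
\item If $z\in\HH_0$, then the phases of $E_3|_X$, $E_2|_X[1]$, $E_1|_X[2]$, $E_0|_X[3]$ satisfy the inequalities \eqref{eq.phases} that define a boomerang if and only if $z\in P$.
\item If $z\in P$ and $n\ge 1$, there is an isomorphism of stacks
$$
\Boom_{\sigma_z,n\bw}(X)\;\cong\;\Coh^n(Y-X).
$$
In particular, $\Boom_{\sigma_z,\bw}(X)\cong (Y-X)\times B\CC^*$.
\end{enumerate}
If instead $Y$ is a Fano threefold of any Picard rank with $b_3\neq 0$, and $X\in|-K_Y|$ is smooth, then
\begin{enumerate}\setcounter{enumi}{4}
\item there are uncountably many pairwise non-isomorphic deformations $(Y',X')$ of $(Y,X)$ with $X'\cong X$, and for all but countably many of them $Y'-X'$ is not a moduli space of boomerangs on $X$ whose factors are direct sums of spherical objects.
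\end{enumerate}
\end{theorem}

\begin{proof}
(1) \S\ref{ssec.quad} and \S\ref{ssec.sigma}.

(2) Theorem \ref{thm.stable}.

(3) Proposition \ref{prop.phases}.

(4) Theorem \ref{thm.moduli}.

(5) Theorem \ref{thm.b3}.
\end{proof}

We do not treat Fano threefolds with $b_3=0$ and $b_2\ge 2$.

\subsection{Some of what is known about boomerangs}
Boomerangs on an elliptic curve $C$ arise as monodromy data for $q$-difference equations. Their numerical types of del Pezzo type fall into ten mutation classes, one for each family of del Pezzo surfaces. For such a type, and a general choice of factors, the moduli stack is $(Z-C)\times B\CC^*$, where $Z$ is a del Pezzo surface containing $C$ as an anticanonical divisor \cite[Thms.~1.2 and 1.8]{BBG}. The boomerang attached to a point of $Z-C$ is obtained by decomposing its skyscraper sheaf with respect to an exceptional collection on $Z$ and restricting to $C$. We use the same construction.

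The problem of finding an analogue for K3 surfaces and Fano threefolds is posed in \cite[\S1.6.5]{BBG}. We know of no earlier result on it.

The new difficulty is stability. An elliptic curve has essentially one stability condition, and every simple bundle is stable for it. On a K3 surface a suitable stability condition has to be found. It cannot be near the large volume limit, where the phases of $E_3|_X$ and $E_0|_X[3]$ differ by almost $3$.

\subsection{The definition of $\Boom_{\sigma,\bw}(X)$}\label{ssec.defn}
Let $\sigma$ be a stability condition on $D^b(X)$. Following \cite[Defn.~1.3 and Rmk.~1.5]{BBG}, a {\sf boomerang} is a sequence of morphisms
\begin{equation}\label{eq.boom}
0=R_0\longrightarrow R_1\longrightarrow\cdots\longrightarrow R_{h-1}\longrightarrow R_h=0
\end{equation}
whose {\sf factors} $T_i:={\rm Cone}(R_{i-1}\to R_i)$ are non-zero and $\sigma$-semistable, with phases
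\begin{equation}\label{eq.phases}
\phi(T_1)<\phi(T_2)<\cdots<\phi(T_h)<\phi(T_1)+2 .
\end{equation}
We remove the ambiguity of an even shift by requiring that $\phi(T_1)\in(-1,1]$. The {\sf type} of the boomerang is the sequence of Mukai vectors $(v(T_1),\ldots,v(T_h))$.

If $B$ is a scheme of finite type, a $B$-point of $\Boom_{\sigma,\bw}(X)$ is a diagram \eqref{eq.boom} in $\Perf(X\times B)$ whose derived restriction to each closed point of $B$ is a boomerang of type $\bw$. Here $\Perf$ denotes the stable $\infty$-category of perfect complexes, so cones are functorial. Isomorphism classes of diagrams \eqref{eq.boom} are the same there as in the triangulated category.

\subsection{The case $Y=\PP^3$}
Let $X$ be a smooth quartic and $\EE=(\cO(-3),\cO(-2),\cO(-1),\cO)$. The point $z=-\frac32+t\sqrt{-1}$ belongs to $P$ if and only if $\sqrt3<2t<\sqrt{11}$. For these $z$, Theorem \ref{thm.main} says that the boomerangs of type $\bw$ are the stupid filtrations of the Koszul complexes
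$$
0\longrightarrow\cO_X(-3)\longrightarrow\cO_X(-2)^3\longrightarrow\cO_X(-1)^3\longrightarrow\cO_X\longrightarrow 0
$$
of the points of $\PP^3-X$.

\subsection{Review of results about anticanonical K3 surfaces}
Zube \cite{Zube} and Polishchuk \cite{Pol} studied exceptional bundles on $Y$ by restricting them to a surface $X$ of Picard rank one. The stability conditions on such a surface were described by Bayer and Bridgeland \cite{BB}. Nordskova and Van den Bergh \cite{NVdB} used that description to determine the group generated by spherical twists; Proposition \ref{prop.orbit} is a numerical counterpart of their computation, and we prove it directly. The method used in Theorem \ref{thm.stable} to prove that a restriction to a curve is stable is Feyzbakhsh's \cite{Fey}.

\subsection{The organization of this paper}
Section \ref{sec.exc} recalls what we need about exceptional bundles and proves a lemma about $\Pic(X)$. That lemma allows us to treat every smooth $X$, and not only the very general one. Section \ref{sec.roots} shows that the $p_j$'s lie on the sides of an ideal quadrilateral inside which the central charge of a $(-2)$-class never vanishes. Stability is deduced from this in Section \ref{sec.stab}, and the moduli stack is computed in Section \ref{sec.moduli}. Section \ref{sec.b3} concerns the case $b_3\ne0$.

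\section{Exceptional bundles and their restrictions}\label{sec.exc}

\subsection{Notation}
The Mukai vector of $F\in D^b(X)$ is $v(F)=(\rank F,c_1(F),\chi(F)-\rank F)$, and
$$
\langle (r,D,s),(r',D',s')\rangle\;=\;D\cdot D'-rs'-r's,\qquad \langle v(F),v(F')\rangle=-\chi(F,F').
$$
Let $N:=\ZZ\oplus\ZZ H\oplus\ZZ$. Since $m$ is square-free, $H$ is primitive in $\Pic(X)$. We write $\overline v$ for the orthogonal projection of a Mukai vector $v$ to $N_\RR$. The slope of a sheaf of positive rank is $\mu(F):=c_1(F)\cdot H/(2m\rank F)$.

We write $X_{\rm gen}$ for a very general member of $|-K_Y|$. Since $-K_Y$ is very ample, $X\cap X_{\rm gen}$ is a smooth connected curve, and $\Pic(X_{\rm gen})=\ZZ H$ by the Noether-Lefschetz theorem \cite{Moi}.

\subsection{Full exceptional collections on $Y$}\label{ssec.dual}
From now on a {\sf collection} is a full exceptional collection of vector bundles on $Y$.

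\begin{theorem}\label{thm.known}\leavevmode
\begin{enumerate}
\item \cite{Bei,Kap,Orl,Kuz09} There is a collection whose slopes modulo $\ZZ$ include $0$ if $Y=\PP^3$; $0$ and $\frac12$ if $Y$ is $Q$ or $V_5$; and $0,\frac13,\frac12,\frac23$ if $Y=V_{22}$.
\item \cite{Bon,BP,Pos} If $E,F$ are consecutive members of a collection, then $\RHom(E,F)$ is concentrated in degree zero, there is an exact sequence of vector bundles
$$
0\longrightarrow E\longrightarrow \Hom(E,F)^*\otimes F\longrightarrow R_FE\longrightarrow 0,
$$
and replacing $(E,F)$ by $(F,R_FE)$ gives another collection.
\item \cite{Pol} Any two collections are related by a sequence of these mutations and their inverses.
\end{enumerate}
\end{theorem}

Define $G_j:=R_{E_3}\cdots R_{E_{j+1}}E_j$ and $r_j:=\rank(G_j)$. The bundle $G_j$ is the last member of a collection whose other members are the $E_i$ with $i\ne j$. This, and the exact sequences in Theorem \ref{thm.known}(2), give
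\begin{equation}\label{eq.dual}
\RHom\big(G_j,E_i[3-i]\big)\;=\;\begin{cases}\CC&\text{if $i=j$,}\\ 0&\text{if $i\ne j$.}\end{cases}
\end{equation}
In particular, the class of a point is $\sum(-1)^{3-j}r_j[E_j]$.

\subsection{Restriction to $X$}
By Serre duality, for all $F,F'\in D^b(Y)$ there is a triangle
\begin{equation}\label{eq.res}
\RHom_Y(F',F)^*[-3]\longrightarrow\RHom_Y(F,F')\longrightarrow\RHom_X(F|_X,F'|_X).
\end{equation}
Hence $E_j|_X$ is spherical, $v_j^2=-2$, and restriction is an isomorphism
\begin{equation}\label{eq.directed}
\RHom_Y(E_i,E_j)\;\cong\;\RHom_X(E_i|_X,E_j|_X)\qquad\text{when $i<j$.}
\end{equation}

A spherical bundle on a K3 surface of Picard rank one is Gieseker stable \cite[Prop.~3.14]{Muk87}. Its Mukai vector $(r,dH,s)$ satisfies $rs-md^2=1$, so $r$ and $d$ are coprime and the bundle is $\mu$-stable. Thus $E_j|_{X_{\rm gen}}$ is $\mu$-stable.

\begin{lemma}\label{lem.slopes}
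$\mu_0<\mu_1<\mu_2<\mu_3$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm.known}(2) there is a non-zero map $f:E_j\to E_{j+1}$. Its restriction to $X_{\rm gen}$ is non-zero by \eqref{eq.directed}, so $\mu_j\le\mu_{j+1}$. If the slopes are equal, that restriction is an isomorphism. Then $\det(f)$ is a non-zero section of $\cO_Y$, so $E_j\cong E_{j+1}$, which is absurd.
\end{proof}

\subsection{The $(-2)$-classes on $X$}

\begin{lemma}\label{lem.lattice}
Let $\delta=(r,D,s)\in\ZZ\oplus\Pic(X)\oplus\ZZ$. If $\delta^2=-2$ and $\overline\delta{}^{\,2}<0$, then $\delta\in N$.
\end{lemma}

\begin{proof}
We have $\delta-\overline\delta=(0,D_0,0)$ where $D_0=D-\frac{D\cdot H}{2m}H$, and $D_0^2=-2-\overline\delta{}^{\,2}>-2$. Suppose $\delta\notin N$. Then $D_0\neq0$, so $-2<D_0^2<0$ by the Hodge index theorem.

After replacing $D$ by $\pm D+kH$ we may assume that $e:=D\cdot H$ satisfies $0\le e\le m$. Write $D^2=2q$. The inequalities become
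$$
4mq\;<\;e^2\;<\;4m(q+1),
$$
so $q\ge0$ and $e\ge1$. Both $D$ and $H-D$ have positive degree, so Riemann-Roch gives
$$
h^0(D)\;\ge\; a:=q+2,\qquad h^0(H-D)\;\ge\; b:=m-e+q+2 .
$$
Always $a,b\ge2$. If $m=5$, then $q=0$ forces $e\le4$, so $b\ge3$. If $m=11$, then either $q=0$ and $e\le6$, or $q=1$ and $e\le9$, or $q=2$; in each case $ab\ge14$.

Suppose $m\le5$. Then $H^0(Y,H)=H^0(X,H)$. If $f,f'\in H^0(D)$ are linearly independent, and so are $g,g'\in H^0(H-D)$, then
\begin{equation}\label{eq.quadric}
(fg)(f'g')-(fg')(f'g)\;\in\;S^2H^0(Y,H)
\end{equation}
is a quadric that vanishes on $X$. It does not vanish on $Y$, because every member of $|H|$ on $Y$ is a prime divisor and $fg$ is proportional to neither $fg'$ nor $f'g$. If $m\le3$ this is a contradiction, since $H^0(Y,2H-X)=0$. If $m=5$, then $H^0(Y,2H-X)=\CC$. Fix $f,f'$ and a $3$-dimensional subspace $W\subseteq H^0(H-D)$. The quadrics \eqref{eq.quadric} define a linear map $\Lambda^2W\to H^0(Y,2H-X)$. It is injective because every element of $\Lambda^2W$ is decomposable. This is again a contradiction.

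Suppose $m=11$; we follow an argument of Mukai \cite{Muk10}. The curve $C=X\cap X_{\rm gen}$ has genus $12$ and generates $\Pic(X_{\rm gen})$. By \cite[Cor.~1.4]{Laz}, $h^0(A)h^0(K_C-A)\le12$ for every line bundle $A$ on $C$. But $K_C=H|_C$, and the sections of $D$ and of $H-D$ restrict injectively to $C$ because $D-H$ and $-D$ have negative degree. Taking $A=D|_C$ gives $ab\le12$, a contradiction.
\end{proof}

\section{Roots and half-turns}\label{sec.roots}

Nothing in this section depends on the choice of $X$.

\subsection{Root points}
For $z=\beta+t\sqrt{-1}\in\HH$ let
$$
k_z\;:=\;(1,\beta H,m|z|^2)\;\in\;N_\RR .
$$
Then $k_z^2=-2mt^2$, and $z\mapsto\RR k_z$ is the usual isometry between $\HH$ and the space of negative lines in $N_\RR$. In the coordinates $(\beta,|z|^2)$ geodesics are straight lines. Thus the geodesic segment $[z,z']$ corresponds to the convex cone spanned by $k_z$ and $k_{z'}$. We say $z$ is {\sf above} $z'$ if it has the same real part and a larger imaginary part.

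A {\sf root} is a vector $v=(r,dH,s)\in N$ with $v^2=-2$, i.e., with $rs-md^2=1$. Then $r\neq0$, and $r$ and $d$ are coprime. When $r>0$ we have $v=rk_p$ where
$$
p\;=\;\frac dr+\frac{\sqrt{-1}}{r\sqrt m}\,.
$$
We call $p$ a {\sf root point of rank $r$}. It is determined by its real part. The root point of $v_j$ is $p_j$.

The reflection $x\mapsto x+\langle x,v\rangle v$ preserves $N$, so it permutes the root points. It acts on $\HH$ as the half-turn about $p$,
\begin{equation}\label{eq.halfturn}
z\;\longmapsto\;\frac dr-\frac1{mr^2(z-d/r)}\,.
\end{equation}
We write $s_j$ for the reflection defined by $v_j$, and $\Gamma$ for the group generated by $s_0,\ldots,s_3$.

\begin{proposition}\label{prop.orbit}
Every root point belongs to $\Omega:=\Gamma\cdot\{p_0,p_1,p_2,p_3\}$.
\end{proposition}

\begin{proof}
By \eqref{eq.directed}, a mutation replaces $(v_j,v_{j+1})$ by $(v_{j+1},-s_{j+1}v_j)$. By Theorem \ref{thm.known}(3), $\Gamma$ and $\Omega$ do not depend on the collection. Tensoring a collection with $\cO(H)$ gives another one, so $\Omega+1=\Omega$. Let $\rho=1,2,2,3$ when $m=2,3,5,11$, respectively. By Theorem \ref{thm.known}(1), $\Omega$ contains all root points of rank $\le\rho$.

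The half-turn \eqref{eq.halfturn} increases the imaginary part of each point of $\HH$ in the open disc with center $d/r$ and radius $1/(r\sqrt m)$. Let $t_0:=1/((\rho+1)\sqrt m)$. When $r\le\rho$, that disc meets the line $t=t_0$ in an interval of half-length
$$
\ell_r\;=\;\sqrt{\frac1m\Big(\frac1{r^2}-\frac1{(\rho+1)^2}\Big)}\,.
$$
These intervals cover the line, as the following table shows.
$$
\begin{array}{c|l|l}
m&\text{centers in $[0,1]$}&\text{half-lengths}\\ \hline
2&0,\,1&\ell_1>0.61\\
3&0,\,\frac12,\,1&\ell_1>0.54\\
5&0,\,\frac12,\,1&\ell_1>0.42,\quad\ell_2>0.16\\
11&0,\,\frac13,\,\frac12,\,\frac23,\,1&\ell_1>0.29,\quad\ell_2>0.13,\quad\ell_3>0.06
\end{array}
$$
The discs therefore cover the strip $0<t\le t_0$, which contains every root point of rank $>\rho$. Hence such a root point is sent to one of smaller rank by the half-turn about some point of $\Omega$. That half-turn belongs to $\Gamma$, so the result follows by induction on the rank.
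\end{proof}

\subsection{The quadrilaterals $\cD$ and $P$}\label{ssec.quad}
The next result is the familiar description of a Coxeter element.

\begin{lemma}\label{lem.coxeter}
The isometry $s_0s_1s_2s_3$ of $N$ is tensor product with $\omega_Y|_X$. In particular, it fixes $\infty\in\partial\HH$.
\end{lemma}

\begin{proof}
The restriction map $K_0(Y)_\RR\to N_\RR$ is onto. By \eqref{eq.res}, $s_j$ lifts to the map
$$
x\longmapsto x-\big(\chi(E_j,x)+\chi(x,E_j)\big)[E_j]
$$
on $K_0(Y)$. Write $s_0s_1s_2s_3(x)=x+\sum a_i[E_i]$. Then
$$
a_j\;=\;-\chi(E_j,x)-\chi(x,E_j)-\sum_{i>j}a_i\,\chi(E_j,E_i).
$$
Therefore $\chi(E_j,s_0s_1s_2s_3(x))=-\chi(x,E_j)=\chi(E_j,x\otimes\omega_Y)$ for all $j$. The Euler form on $K_0(Y)$ is non-degenerate, so the result follows.
\end{proof}

Define $u_0:=\infty$ and $u_{j+1}:=s_j(u_j)$. The geodesic $\gamma_j$ with ends $u_j$ and $u_{j+1}$ passes through $p_j$. By Lemma \ref{lem.coxeter}, $u_4=\infty$, so $u_1=\mu_0$ and $u_3=\mu_3$ by \eqref{eq.halfturn}. Since $\gamma_1$ starts at $\mu_0$ and passes through a point with real part $\mu_1>\mu_0$, its other end $u_2$ is a real number $>\mu_1$. Likewise, $u_2<\mu_2$. Thus
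$$
u_1\;<\;u_2\;<\;u_3,
$$
and $\gamma_0,\gamma_1,\gamma_2,\gamma_3$ are the consecutive sides of a convex ideal quadrilateral. Let $\cD$ be its interior. Every point above a point of $\cD$ belongs to $\cD$, and so does every point above $p_1$ or $p_2$.

Since the $p_j$'s lie on consecutive sides of $\cD$, they are the consecutive vertices of a convex quadrilateral whose interior $P$ is contained in $\cD$. The segment $[p_0,p_3]$ separates $\infty$ from $p_1$ and $p_2$ in the closure of $\cD$. It is therefore the upper boundary of $P$, and the broken line $p_0p_1p_2p_3$ is the lower boundary. In the coordinates $(\beta,|z|^2)$ that broken line is the graph of a convex function with corners at $p_1$ and $p_2$.

\begin{proposition}\label{prop.empty}
There are no root points in $\cD$.
\end{proposition}

\begin{proof}
Let $U_j$ be the open half-plane bounded by $\gamma_j$ that does not meet $\cD$. The closures $\overline{U}_j$ in $\HH$ are pairwise disjoint, and $s_j$ maps $\HH-\overline{U}_j$ onto $U_j$. By Proposition \ref{prop.orbit}, a root point is either some $p_j$, or is $s_{i_1}\cdots s_{i_k}(p_j)$ where consecutive indices are different and $i_k\ne j$. In the first case it lies on $\gamma_j$. In the second case it lies in $U_{i_1}$, by induction on $k$.
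\end{proof}

\section{Stability of the bundles $E_j|_X$}\label{sec.stab}

\subsection{The stability conditions $\sigma_z$}\label{ssec.sigma}
For $z=\beta+t\sqrt{-1}\in\HH$ define
$$
Z_z(v)\;:=\;\langle(1,zH,mz^2),v\rangle .
$$
This depends only on $\overline v$, and its kernel on $N_\RR$ is $\RR k_z$. If $v$ has rank $r\ne0$ and slope $\mu$, then
\begin{equation}\label{eq.charge}
Z_z(v)\;=\;-mr(z-\mu)^2+\frac{\overline v^{\,2}}{2r}\,.
\end{equation}
Let $\HH_0$ be the set of $z$ such that $Z_z(\delta)\notin\RR_{\le0}$ for all Mukai vectors $\delta$ of positive rank with $\delta^2=-2$. By \eqref{eq.charge} and Lemma \ref{lem.lattice}, $\HH_0$ is obtained from $\HH$ by removing the root points and the points below them. It is open, and it contains $\cD$ by Proposition \ref{prop.empty}.

We use the following facts.

\begin{theorem}\label{thm.bridgeland}\leavevmode
\begin{enumerate}
\item \cite[Lem.~6.2, Props.~10.3 and 11.2]{Bri} There is a continuous family of stability conditions $\sigma_z=(Z_z,\cA_\beta)$, $z\in\HH_0$. The heart $\cA_\beta$ contains the torsion sheaves, the $\mu$-stable bundles of slope $>\beta$, and $F[1]$ for every $\mu$-stable bundle $F$ of slope $\le\beta$.
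\item \cite[\S9]{Bri} For an object with primitive Mukai vector, being stable is an open condition on $z$, and being semistable is a closed condition.
\item \cite{Huy08} A $\mu$-stable vector bundle of slope $\beta$ is $\sigma_z$-stable.
\item \cite[\S2]{HMS} The stable factors of a $\sigma_z$-semistable spherical object are spherical.
\end{enumerate}
\end{theorem}

\subsection{Stability on $\cD$}

\begin{proposition}\label{prop.nowalls}
If $E_j|_X$ is $\mu$-stable, then it is $\sigma_z$-stable for all $z\in\cD$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm.bridgeland}(3), $E_j|_X$ is stable at the points above $p_j$. These lie in the closure of $\cD$, so $E_j|_X$ is stable on a non-empty open subset of $\cD$. Since $\cD$ is connected, it suffices to show there is no $z\in\cD$ at which $E_j|_X$ is semistable but not stable.

Suppose there is such a $z$. Let $\delta_1,\ldots,\delta_k$, $k\ge2$, be the Mukai vectors of the stable factors. Then $\delta_i^2=-2$ by Theorem \ref{thm.bridgeland}(4), and $Z_z(\delta_i)=c_iZ_z(v_j)$ with $0<c_i<1$ and $\sum c_i=1$. Hence
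$$
\overline\delta_i\;=\;c_iv_j+\lambda_ik_z\qquad\text{with}\qquad\textstyle\sum\lambda_i=0 .
$$
Choose $i$ such that $\lambda_i\ge0$. Then $\overline\delta_i$ is a positive multiple of $k_{z'}$ for some $z'\in[p_j,z]$, so its square is negative. By Lemma \ref{lem.lattice}, $\delta_i$ is a root, and $z'$ is its root point. Every point of $[p_j,z]$ other than $p_j$ lies in $\cD$, so $z'=p_j$ by Proposition \ref{prop.empty}. Thus $\delta_i=v_j$, which contradicts $c_i<1$.
\end{proof}

\begin{theorem}\label{thm.stable}
For every smooth $X\in|-K_Y|$, the bundles $E_j|_X$ are $\mu$-stable, and are $\sigma_z$-stable for all $z\in\cD$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop.nowalls} we need only prove $\mu$-stability. Let $E_4:=E_0\otimes\omega_Y^{-1}$. Then $(E_1,E_2,E_3,E_4)$ is a collection. Repeating this shows that each $E_j$ is the first member of some collection, so it suffices to treat $E_0$ or, equivalently, $E_4$.

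Let $\cD'$ be the ideal quadrilateral of $(E_1,E_2,E_3,E_4)$, and let $p_4$ be the root point of $E_4$. The broken lines $p_0p_1p_2p_3$ and $p_1p_2p_3p_4$ are graphs of convex functions, so their union is too. The segment $[p_0,p_4]$ therefore contains a point $z$ above $p_2$. This point lies in $\cD\cap\cD'$.

We work on $X_{\rm gen}$, where all these bundles are known to be $\mu$-stable. By Proposition \ref{prop.nowalls},
$$
A:=E_4|_{X_{\rm gen}}\qquad\text{and}\qquad A':=E_0|_{X_{\rm gen}}[1]
$$
are $\sigma_z$-stable. They belong to $\cA_\beta$ because $\mu_0<\beta=\mu_2<\mu(E_4)$. They have the same phase because $k_z$ is a positive linear combination of $v(A)$ and $-v(A')$.

Let $C=X\cap X_{\rm gen}$. There is an exact sequence
$$
0\longrightarrow A\longrightarrow E_4|_C\longrightarrow A'\longrightarrow0
$$
in $\cA_\beta$, so $E_4|_C$ is $\sigma_z$-semistable with stable factors $A$ and $A'$. Let $F$ be a non-zero proper subbundle of $E_4|_C$ on $C$. Since $F$ and the quotient are torsion sheaves on $X_{\rm gen}$, $F$ is a subobject in $\cA_\beta$, and $\phi(F)\le\phi(E_4|_C)$. If equality held, $F$ would be isomorphic to $A$ or $A'$, which is impossible because they have non-zero rank. The phase of a vector bundle on $C$ is a strictly increasing function of its slope on $C$. Hence $E_4|_C$ is a stable bundle.

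Finally, let $F\subseteq E_4|_X$ be a non-zero saturated subsheaf of smaller rank. It is locally free and the quotient is torsion-free, so $F|_C\to E_4|_C$ is injective. The class of $C$ on $X$ is a positive multiple of $H$, so the stability of $E_4|_C$ gives $\mu(F)<\mu(E_4|_X)$.
\end{proof}

\subsection{The phases}
Let $z\in\HH_0$, and let $\phi_j$ be the phase of $E_j|_X$. By Theorem \ref{thm.bridgeland}(1) and \eqref{eq.charge}, $\phi_j$ lies in $(0,1)$ if $\beta<\mu_j$, is $0$ if $\beta=\mu_j$, and lies in $(-1,0)$ if $\beta>\mu_j$.

\begin{proposition}\label{prop.phases}
The inequalities
$$
\phi_3\;<\;\phi_2+1\;<\;\phi_1+2\;<\;\phi_0+3\;<\;\phi_3+2
$$
hold if and only if $z\in P$.
\end{proposition}

\begin{proof}
Let $i<j$. Outside the strip $\mu_i<\beta<\mu_j$ we have $\phi_j-\phi_i<1$. Inside it, $\phi_j$ and $\phi_i$ are the values of $\frac1\pi\arg Z_z$ in $(0,1)$ and $(-1,0)$, respectively, so $\phi_j-\phi_i$ extends continuously to the whole strip. It equals $1$ if and only if $Z_z(v_j+cv_i)=0$ for some $c>0$, i.e., if and only if $z\in[p_i,p_j]$. By \eqref{eq.charge}, it tends to $0$ as $t\to\infty$ and to $2$ as $t\to0$. Thus $\phi_j-\phi_i$ is $<1$ above $[p_i,p_j]$ and $>1$ below it.

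The inequalities in the statement are $\phi_3-\phi_0>1$ and $\phi_{j+1}-\phi_j<1$ for $j=0,1,2$. They say that $z$ is below $[p_0,p_3]$ and above the broken line $p_0p_1p_2p_3$. By \S\ref{ssec.quad}, that region is $P$.
\end{proof}

\section{The stacks $\Boom_{\sigma_z,n\bw}(X)$}\label{sec.moduli}

In this section $z\in P$, $n\ge1$, and $B$ is a scheme of finite type. Projections to $B$ are denoted by $\pi$. For $i=1,\ldots,4$ we write
$$
S_i\;:=\;E_{4-i}[i-1]\qquad\text{and}\qquad n_i\;:=\;n\,r_{4-i}.
$$
The $i^{\rm th}$ entry of $n\bw$ is $n_i\,v(S_i|_X)$.

\subsection{The factors}

\begin{lemma}\label{lem.factors}
A diagram $0=R_0\to\cdots\to R_4=0$ in $\Perf(X\times B)$ is a $B$-point of $\Boom_{\sigma_z,n\bw}(X)$ if and only if, for each $i$, its $i^{\rm th}$ factor is isomorphic to $S_i|_X\boxtimes V_i$ for some vector bundle $V_i$ of rank $n_i$ on $B$.
\end{lemma}

\begin{proof}
The condition is sufficient by Theorem \ref{thm.stable} and Proposition \ref{prop.phases}.

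For the converse, first suppose $B$ is a point. The type determines the phases of the factors modulo $2$, so by \eqref{eq.phases} and our normalization $T_i$ has the same phase as $S:=S_i|_X$. We claim that a semistable object $T$ of that phase with $v(T)=a\,v(S)$ is isomorphic to $S^{\oplus a}$. This is clear if $a=0$. If $a>0$, then $\chi(S,T)=2a>0$, so $\Hom(S,T)\ne0$ or $\Hom(T,S)\ne0$ by Serre duality. Since $S$ is stable, it is a subobject or a quotient of $T$ in the abelian category of semistable objects of that phase. The claim follows by induction on $a$ because $\Ext^1(S,S)=0$.

Now let $B$ be arbitrary, and let $E=E_{4-i}|_X$ and $\cT=T_i[1-i]$. The derived fibers of $\cT$ are isomorphic to $E^{\oplus n_i}$, so $\cT$ is a vector bundle on $X\times B$. Since $\Ext^1(E,E)=0$, the sheaf $V_i:=\pi_*(E^\vee\otimes\cT)$ is locally free of rank $n_i$ and its formation commutes with base change. The evaluation map $E\boxtimes V_i\to\cT$ is an isomorphism on every fiber, hence an isomorphism.
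\end{proof}

\subsection{Extending filtrations from $X$ to $Y$}
Let $W$ be $X$ or $Y$, and let $0\le k\le4$. We write $\cM_k(W)$ for the $\infty$-groupoid of diagrams
$$
0=R_0\longrightarrow R_1\longrightarrow\cdots\longrightarrow R_k
$$
in $\Perf(W\times B)$ whose $i^{\rm th}$ factor has the form $S_i|_W\boxtimes V_i$ with $V_i$ locally free of rank $n_i$. We do not require $R_k$ to be zero.

\begin{proposition}\label{prop.extend}
Restriction is an equivalence $\cM_k(Y)\to\cM_k(X)$.
\end{proposition}

\begin{proof}
We argue by induction on $k$, the case $k=0$ being trivial. The complex $\RHom(S_k|_W,S_k|_W)$ has no cohomology in negative degrees, and its $H^0$ is $\CC$. Hence $V\mapsto S_k|_W\boxtimes V$ is fully faithful on vector bundles. Let ${\rm Vect}$ be the groupoid of vector bundles of rank $n_k$ on $B$. There is a map
$$
\cM_k(W)\;\longrightarrow\;\cM_{k-1}(W)\times{\rm Vect}
$$
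that forgets $R_k$ and remembers $V_k$. It commutes with restriction from $Y$ to $X$. Its fiber is the space of morphisms $(S_k|_W\boxtimes V_k)[-1]\to R_{k-1}$, the object $R_k$ being the cone.

By the induction hypothesis it suffices to compare the fibers. On $Y\times B$ the object $R_{k-1}$ is an iterated extension of objects $S_i\boxtimes V_i$ with $i<k$. By the K\"unneth formula,
$$
\RHom(S_k|_W\boxtimes V_k,\,S_i|_W\boxtimes V_i)\;=\;\RHom(S_k|_W,S_i|_W)\otimes\RHom_B(V_k,V_i).
$$
Since $4-k<4-i$, restriction from $Y$ to $X$ is an isomorphism on these complexes by \eqref{eq.directed}. It is therefore an equivalence on the fibers.
\end{proof}

\subsection{The isomorphism with $\Coh^n(Y-X)$}
A $B$-point of $\Coh^n(Y-X)$ is a $B$-flat coherent sheaf on $Y\times B$ whose fibers have length $n$ and whose support does not meet $X\times B$.

\begin{theorem}\label{thm.moduli}
$\Boom_{\sigma_z,n\bw}(X)\cong\Coh^n(Y-X)$. When $n=1$ this stack is $(Y-X)\times B\CC^*$.
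\end{theorem}

\begin{proof}
There is a semiorthogonal decomposition \cite{Kuz11}
$$
\Perf(Y\times B)\;=\;\big\langle E_0\boxtimes\Perf(B),\ldots,E_3\boxtimes\Perf(B)\big\rangle .
$$
Thus $R_\bullet\mapsto R_4$ is an equivalence from the category of diagrams $0=R_0\to\cdots\to R_4$ with factors $S_i\boxtimes V_i$, $V_i\in\Perf(B)$, to $\Perf(Y\times B)$. If $\cF=R_4$, then \eqref{eq.dual} gives
$$
V_i\;\cong\;R\pi_*\big(G_{4-i}^\vee\otimes\cF\big).
$$
By Lemma \ref{lem.factors} and Proposition \ref{prop.extend}, the $B$-points of $\Boom_{\sigma_z,n\bw}(X)$ are therefore the same, compatibly with base change, as the objects $\cF\in\Perf(Y\times B)$ such that
\begin{enumerate}
\item[(a)] the derived restriction of $\cF$ to $X\times B$ is zero, and
\item[(b)] $R\pi_*(G_j^\vee\otimes\cF)$ is a vector bundle of rank $nr_j$ for $j=0,\ldots,3$.
\end{enumerate}
By Nakayama's lemma, (a) says that the support of $\cF$ does not meet $X\times B$.

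A $B$-point of $\Coh^n(Y-X)$ is perfect because $Y$ is smooth. It satisfies (a), and it satisfies (b) because $G_j$ has rank $r_j$.

Conversely, suppose $\cF$ satisfies (a) and (b), and let $b\in B$ be a closed point. The support of the derived fiber $\cF_b$ misses the ample divisor $X$, so it is finite. The $i^{\rm th}$ cohomology group of $R\Gamma(Y,G_3^\vee\otimes\cF_b)$ therefore has dimension $r_3$ times the length of the $i^{\rm th}$ cohomology sheaf of $\cF_b$. By (b), $\cF_b$ is a sheaf of length $n$. Since this holds for all $b$, $\cF$ is a $B$-flat sheaf \cite[Lem.~3.31]{Huy06}.

The last statement holds because a flat family of sheaves of length one is a line bundle on the graph of a morphism $B\to Y-X$.
\end{proof}

\section{Fano threefolds with $b_3\ne0$}\label{sec.b3}

In this section $Y$ is a Fano threefold of arbitrary Picard rank and $X\in|-K_Y|$ is smooth.

We call a variety $U$ a {\sf spherical boomerang space for $X$} if, for some stability condition, there are finite direct sums of spherical objects $T_1,\ldots,T_h$ such that the stack of boomerangs on $X$ with factors isomorphic to $T_1,\ldots,T_h$ is a $\CC^*$-gerbe over $U$. By Lemma \ref{lem.factors} and Theorem \ref{thm.moduli}, $Y-X$ is such a space when $b_2(Y)=1$ and $b_3(Y)=0$.

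\begin{lemma}\label{lem.countable}
Up to isomorphism, there are only countably many spherical boomerang spaces for $X$.
\end{lemma}

\begin{proof}
The stack depends on the $T_i$'s but not on the stability condition, and $U$ is its coarse moduli space. It therefore suffices to show that $X$ has only countably many spherical objects.

The surface $X$ is defined over a countable algebraically closed field $\Bbbk\subseteq\CC$. The simple complexes without negative self-extensions are parametrized by an algebraic space that is locally of finite type over $\Bbbk$ \cite{Lie}. A spherical object is rigid, so it is an isolated point of that space and is defined over $\Bbbk$. There are only countably many bounded complexes of coherent sheaves over $\Bbbk$, up to isomorphism.
\end{proof}

\begin{lemma}\label{lem.pair}
The variety $Y-X$ determines the pair $(Y,X)$ up to isomorphism.
\end{lemma}

\begin{proof}
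Since $X$ is an ample prime divisor, every invertible function on $Y-X$ is constant. Hence, up to a scalar, $Y-X$ has a unique nowhere vanishing $3$-form $\theta$. It has a simple pole along $X$. The order of $\theta$ along any other prime divisor on or over $Y$ is its discrepancy for the pair $(Y,X)$, which is $\ge0$ because $Y$ and $X$ are smooth. Thus $X$ is the only divisorial valuation of the function field at which $\theta$ has a pole.

It follows that an isomorphism $Y-X\cong Y'-X'$ extends to a birational map that is an isomorphism in codimension one and takes $X$ to $X'$. It identifies the anticanonical rings of $Y$ and $Y'$, so it is an isomorphism of pairs.
\end{proof}

\begin{theorem}\label{thm.b3}
Suppose $b_3(Y)\neq0$. There are uncountably many pairwise non-isomorphic deformations $(Y',X')$ of $(Y,X)$ with $X'\cong X$. For all but countably many of them, $Y'-X'$ is not a spherical boomerang space for $X$.
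\end{theorem}

\begin{proof}
Beauville proved that the forgetful morphism from the stack of lattice-marked pairs $(Y,X)$ to the stack of lattice-polarized K3 surfaces is smooth of relative dimension $\frac12b_3(Y)$ \cite{Bea}. Its fiber through $(Y,X)$ therefore has positive dimension. A pair has only countably many markings, so that fiber contains uncountably many non-isomorphic pairs. By Lemma \ref{lem.pair}, their complements are pairwise non-isomorphic. Now apply Lemma \ref{lem.countable}.
\end{proof}

\end{document}
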